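\documentclass{article}
\usepackage{amsmath,amssymb}

\title{An Approximate Generalized Second Law is Enough for a Quantum Singularity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing quantum singularity theorems assume that the generalized second law is exact. We show that it need only hold up to an additive error, as does strong subadditivity, and we determine how large the error may be. Every compact surface of negative quantum expansion tolerates a positive error. This is proven at finite $G\hbar$, for regulated entropies of finite density, with the original pointwise definition of trapping and without a touching lemma. For a Schwarzschild interior the tolerance approaches the full Bekenstein--Hawking entropy, with no symmetry imposed on the would-be resolution, and an example shows that this constant is optimal. For a flat Friedmann--Robertson--Walker universe which expands forever, any finite error is tolerated. These two values come from the area term, and are not reduced by matter entropy carried in a conserved current.

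Global hyperbolicity can be replaced by past reflectivity and spatial openness, without stable causality. If the universe was large in the past, it can instead be replaced by the condition that no event inside the black hole sees an unbounded part of the initial slice.
\end{abstract}

\tableofcontents

\section{Introduction}

Proposals for resolving singularities usually rely on quantum violations of the null energy condition, the energy hypothesis of Penrose's theorem \cite{Penrose,HE}. Wall showed that such violations are not enough \cite{Wall}. If the generalized second law (GSL) holds on causal horizons, then a globally hyperbolic spacetime containing a quantum trapped surface with noncompact exterior is null geodesically incomplete.

Wall's proof compares the quantum expansions of two null surfaces at a point of contact. This ``touching lemma'' was obtained order by order in $\hbar$, for a horizon which is smooth near that point. Bousso extended the theorem to finite $G\hbar$ by changing the definition of trapping to a ``robust'' one, which imposes a condition on every small null deformation of the surface \cite{Bousso}. Shahbazi-Moghaddam kept the original definition, assumed the touching lemma, and reduced it in braneworld models to a further conjecture \cite{SM}. Engelhardt and Nagar combined robust trapping with a result of Minguzzi \cite{Minguzzi}, and so replaced global hyperbolicity by stable causality, past reflectivity and spatial openness \cite{EN}. For closed universes there are related theorems which use entropy bounds or quantum focusing \cite{BSM,Kumar}.

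The arguments of Refs.~\cite{Wall,Bousso,SM,EN} all end by showing that a complete spacetime would violate the GSL by some amount, however small. They give no conclusion if the GSL is allowed to fail by a single bit. This matters because the GSL has been proven only in special regimes, and one would not expect it to be exact in a theory with a cutoff. So the question arises of how badly it must fail if a singularity is to be avoided. Bardeen observed that the failure is substantial in a spherical model of a black-to-white hole transition \cite{Bardeen}. Weakened \emph{energy} conditions have also been studied quantitatively \cite{FG,FKK}. We know of no general bound on the entropy violation.

This article gives such bounds, and strengthens the theorem in three ways.
\begin{enumerate}
\item The GSL and strong subadditivity may both have errors. The total error must be less than a quantity which we call the depth, computed entirely in the semiclassical region (Theorem 2). The area term gives a depth approaching $S_\mathrm{BH}$ in a Schwarzschild black hole, which is optimal (Theorems 4 and 6). It gives unbounded depth in a flat universe which expands forever (Theorem 5).
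\item Negative quantum expansion on a single surface implies positive depth at finite $G\hbar$ (Theorem 3). The matter entropy must have finite density, but may be as important as the area. No touching lemma or smoothness of the horizon is needed.
\item Stable causality is dropped. For a universe which was large in the past there is also a version without reflectivity or spatial openness (Theorem 1).
\end{enumerate}
The main new step is to compare two cuts of the horizon at finite separation, instead of two expansions at one point.

Section \ref{laws} states the entropy hypotheses and section \ref{thms} proves the general theorems. Section \ref{app} treats black holes and cosmology, and section \ref{QG} discusses what has been assumed. The Appendix shows that the black hole bound cannot be improved.

\section{The Second Law with an Error Term}\label{laws}

\subsection{Slices and Entropies}

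Let $M$ be a smooth, connected, time-oriented spacetime of dimension at least 3. Let $\Sigma$ be a connected, closed, acausal, spacelike hypersurface without boundary. Its domain of dependence $U=D(\Sigma)$ is open, causally convex and globally hyperbolic, although $M$ need not be globally hyperbolic.

A \emph{slice} is an achronal Cauchy surface of $U$ which agrees with $\Sigma$ outside a compact set. As in Refs.~\cite{Bousso,EN}, slices may have null portions. If $B\subset U$ is compact, achronal and to the past of $\Sigma$, then
\begin{equation}
\Sigma(B)=U\cap\partial I^+(B\cup\Sigma)
\end{equation}
is a slice containing $B$.

A \emph{region} is an open subset of a slice, and unions of regions are fused across common boundaries. Each region has a generalized entropy $S$, which in Einstein gravity is
\begin{equation}
S=\frac{A}{4G\hbar}+S_\mathrm{out}.
\end{equation}
Here $A$ is the area of the edge of the region (its perimeter, if the edge is rough), and $S_\mathrm{out}$ is the fine-grained entropy of the fields in it. Only differences between regions which agree outside a compact set will appear.

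A \emph{past set} is a set $P$ with $P=I^-(P)$. Let $\Sigma_2$ be nowhere to the past of $\Sigma_1$, and let $E$ be a region, possibly empty, which lies in both slices. Define the \emph{entropy loss}
\begin{equation}
\mathcal{L}(P,E;\Sigma_1,\Sigma_2)=S\big(E\cup(P\cap\Sigma_1)\big)-S\big(E\cup(P\cap\Sigma_2)\big).
\end{equation}

\subsection{The Two Approximate Laws}

Let $\epsilon_1,\epsilon_2\ge0$ be finite constants.

\textbf{GSL($\epsilon_1$):} If $\gamma$ is a future-complete achronal null geodesic and $P=I^-(\gamma)$, then
\begin{equation}\label{GSL}
\mathcal{L}(P,\emptyset;\Sigma_1,\Sigma_2)\le\epsilon_1 .
\end{equation}

\textbf{SSA($\epsilon_2$):} For the same sets $P$,
\begin{equation}\label{SSA}
\mathcal{L}(P,E;\Sigma_1,\Sigma_2)\le\mathcal{L}(P,\emptyset;\Sigma_1,\Sigma_2)+\epsilon_2 .
\end{equation}

With $\epsilon_1=0$, Eq.~(\ref{GSL}) is the GSL for the causal horizon $\partial P$ \cite{JP,Wall}. With $\epsilon_2=0$, Eq.~(\ref{SSA}) is strong subadditivity: adjoining a fixed spacelike separated system cannot increase a conditional entropy. It is Lemma C of Ref.~\cite{Wall} for the matter term, it holds for the area term, and it is assumed for $S$ in Refs.~\cite{Bousso,EN}. The idea of adjoining the exterior of the trapped surface to the exterior of the horizon is Bousso's \cite{Bousso}.

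Both laws are needed only on the slices constructed in the proofs. These lie close to $\Sigma$ or in its past. The laws are also invoked only under the assumption that $M$ is future null complete, in which case every horizon generator is complete.

\section{Entropy Loss Theorems}\label{thms}

\subsection{Rays and Causality}

A \emph{core} is a subset $K\subset\Sigma$ which is the closure of an open set and has smooth, compact, nonempty boundary. A \emph{$K$-ray} is a future-inextendible null geodesic which starts on $\partial K$ and never enters $I^+(K)$. It is necessarily achronal. A subset of $\Sigma$ will be called bounded if its closure is compact.

\textbf{Large Past:} $\Sigma$ has a large past if the following holds. Whenever $\gamma$ is a future-inextendible null geodesic from $\Sigma$ such that $P=I^-(\gamma)$ meets $\Sigma$ in a bounded set, $\mathcal{L}(P,\emptyset;\Sigma_1,\Sigma)$ is unbounded above as $\Sigma_1$ ranges over earlier slices.

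This says that ingoing light fronts have arbitrarily large entropy at early times. Suppose for example that $S_\mathrm{out}\ge0$, that the early slices obey a uniform Euclidean isoperimetric inequality, and that the past of an event occupies an ever larger volume on them. Then the area term alone gives a large past.

We will use any one of three causal conditions.
\begin{enumerate}
\item[(C1)] $\Sigma$ is a Cauchy surface of $M$, and $\Sigma\setminus K$ is unbounded.
\item[(C2)] $K$ is compact, $M$ contains no compact spacelike hypersurface, and $M$ is past reflecting. (The last means that $I^+(p)\subset I^+(q)$ implies $I^-(q)\subset I^-(p)$.)
\item[(C3)] $\Sigma\setminus K$ is unbounded, $\Sigma$ has a large past, and $I^-(p)\cap\Sigma$ is bounded for every $p\in J^+(K)$.
\end{enumerate}

\textbf{Theorem 1:} Let $M$ be future null complete and satisfy GSL($\epsilon_1$). If one of (C1)--(C3) holds, then there is a $K$-ray.

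\textbf{Proof:} For (C2) we quote Theorem 2.10 of Ref.~\cite{Minguzzi}. It says that in a past reflecting spacetime without compact spacelike hypersurfaces, every nonempty compact set which meets no closed timelike curve emits a future-inextendible causal curve avoiding its chronological future. This applies to $K$ because $\Sigma$ is acausal. The curve must start on $\partial K$ and be a null geodesic.

For (C1) and (C3), first apply Penrose's argument within $U$. There $\partial I^+(K)=K\cup N$, where $N$ is generated by the outgoing null normals of $\partial K$. If each of these entered $I^+(K)$ within $U$, then $N$ would be compact, because $\partial K$ is. Projecting $K\cup N$ to $\Sigma$ along a timelike vector field would give an open and closed subset of $\Sigma$, hence all of $\Sigma$. Then $\Sigma\setminus K$ would be bounded. So some outgoing normal $\gamma$ avoids $I^+(K)$ for as long as it remains in $U$. This settles (C1).

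Under (C3) we show that $\gamma$ cannot leave $U$. If it does, it meets the Cauchy horizon $H^+(\Sigma)$ at a point $p\in J^+(K)$. Since $\Sigma$ has no edge, $p$ is the future endpoint of a past-inextendible null geodesic $\sigma\subset H^+(\Sigma)\subset I^+(\Sigma)$ \cite{HE}. Join $\Sigma$ to earlier and earlier points of $\sigma$ by timelike curves, and continue each along $\sigma$ to $p$. The resulting causal curves start in the bounded set $I^-(p)\cap\Sigma$, and their lengths in a complete auxiliary Riemannian metric diverge. The limit curve theorem \cite{limit} gives a future-inextendible causal curve $\lambda$ from $\Sigma$ lying in the closure of $J^-(p)$. Hence $I^-(\lambda)\subset I^-(p)$.

The open set $I^-(\lambda)\cap\Sigma$ is nonempty and bounded, while $\Sigma$ is connected and noncompact. So this set has a boundary point $q\in\Sigma$. Take timelike curves to $\lambda$ from points of $I^-(\lambda)$ tending to $q$, and continue them along $\lambda$. A limit curve $\gamma'$ starts at $q$, is future-inextendible, and lies in the closure of $I^-(\lambda)$. It cannot enter $I^-(\lambda)$, since $q\notin I^-(\lambda)$. Thus $\gamma'$ lies in the achronal set $\partial I^-(\lambda)$ and is an achronal null geodesic. It is complete by assumption, and $I^-(\gamma')\cap\Sigma$ is bounded. The large past of $\Sigma$ now contradicts GSL($\epsilon_1$). Q.E.D.

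\textbf{Comment 1.1:} The argument for (C3) joins a limit curve construction of Hawking (Theorem 3 in section 8.2 of Ref.~\cite{HE}) to Wall's argument against viable baby universes \cite{Wall}. Condition (C3) permits topology change, closed timelike curves and failures of reflectivity. It is suited to evaporating black holes, in which every event lies at a finite advanced time. What it excludes is a Cauchy horizon of Reissner--Nordstr\"om type, from which an infinite exterior history is visible. Some condition of this sort is needed, since Bardeen's regular black hole has trapped surfaces, obeys the null energy condition, and is null complete \cite{HE,Minguzzi}.

\subsection{The Depth of a Core}

Say that a past set $P$ \emph{grazes} $K$ if
\begin{enumerate}
\item[(i)] $P\cap K=\emptyset$;
\item[(ii)] $I^-(x)\subset P$ for some $x\in\partial K$;
\item[(iii)] every point of $P\cap U$ to the past of $\Sigma$ is in the chronological past of a point of $P\cap\Sigma$.
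\end{enumerate}
Such a set is disjoint from $J^+(K)$ by (i), and from $D^-(K)$ by (i) and (iii).

\textbf{Depth:} The depth of $K$ is
\begin{equation}
\Delta(K)=\inf_{P\ \mathrm{grazes}\ K}\ \sup_{E,\Sigma_1,\Sigma_2}\mathcal{L}(P,E;\Sigma_1,\Sigma_2),
\end{equation}
where the supremum is over slices on which the two laws are assumed. The \emph{area depth} $\mathcal{A}(K)$ is defined in the same way, with $S$ replaced by $A$.

\textbf{Theorem 2:} Assume GSL($\epsilon_1$), SSA($\epsilon_2$), and one of (C1)--(C3). If $\Delta(K)>\epsilon_1+\epsilon_2$, then $M$ is future null geodesically incomplete.

\textbf{Proof:} Otherwise Theorem 1 gives a complete $K$-ray $\gamma$. The set $P=I^-(\gamma)$ satisfies (i) and (ii) by the definition of a ray. It satisfies (iii) because a timelike curve from $D^-(\Sigma)$ to a later point of $\gamma$ crosses $\Sigma$ inside $P$. By Eqs.~(\ref{GSL}) and (\ref{SSA}), every loss of $P$ is at most $\epsilon_1+\epsilon_2$. Hence $\Delta(K)\le\epsilon_1+\epsilon_2$. Q.E.D.

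The remaining work is to bound the depth from below. This has to be done without knowing the shape of $P$, which depends on the unknown future of $\Sigma$.

\subsection{Quantum Trapped Surfaces}

\textbf{Regular Entropy:} The entropy is regular if $S=\alpha A+S_\mathrm{out}$ with $\alpha\ge0$, and $S_\mathrm{out}$ has the following properties.
\begin{enumerate}
\item[(R1)] \emph{Strong subadditivity.} For regions $X,Y$ of one slice,
\[
S_\mathrm{out}(X)+S_\mathrm{out}(Y)\ge S_\mathrm{out}(X\cup Y)+S_\mathrm{out}(X\cap Y).
\]
\item[(R2)] \emph{Finite density.} For each compact piece of a piecewise smooth slice there is a constant $C$ such that
\[
|S_\mathrm{out}(X)-S_\mathrm{out}(Y)|\le C\,|X\triangle Y|
\]
for regions differing only in that piece. Here $|\cdot|$ is a smooth coordinate volume.
\item[(R3)] \emph{First variation.} When a smooth compact edge is displaced with smooth velocity $V^a$, the derivative of $S_\mathrm{out}$ is $\int s_aV^a\,dA$. The normal covector $s_a$ is continuous, also along smooth one-parameter families of edges.
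\end{enumerate}

Property (R3) is what allows a quantum expansion to be defined \cite{QFC}. We write $\Theta_V$ for the resulting first variation of $S$ per unit area. Property (R2) is the continuum form of the Araki--Lieb inequality \cite{AL} when each cutoff cell holds a bounded entropy. No upper limit is placed on $C$ or $s_a$, so the matter term may dominate the area term. As an example, let $S_\mathrm{out}$ be a smoothly weighted count of pairs of worldlines, exactly one of which passes through the region. This is the quasiparticle model of entanglement, and it satisfies (R1)--(R3).

\textbf{Quantum Trapped Surface:} Let a smooth compact surface $T$ divide $\Sigma$ into $E=\mathrm{Ext}(T)$ and $\mathrm{Int}(T)$. Let $k$ be its future null normal pointing toward $E$. Then $T$ is quantum trapped if the expansion of $S(E)$ satisfies $\Theta_k<0$ everywhere on $T$. This is the condition of Ref.~\cite{Wall}.

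\textbf{Theorem 3:} Let $T$ be quantum trapped and let the entropy be regular. If $K$ is obtained from $\mathrm{Int}(T)$ by removing a sufficiently thin collar of $T$, then $\Delta(K)>0$.

We first prove a lemma which turns a first variation into a finite inequality.

\textbf{Lemma A:} On a spacelike portion of a slice, let $(\xi,y)\in[0,\xi_1]\times T$ be smooth coordinates on a collar adjoining $E$, and put $E_s=E\cup\{\xi<s\}$. Write the first variation of $S$ at $E_s$, when the edge is moved to $\xi=s+u\varphi(y)$, as $\int_T h(s,y)\varphi(y)\,dy$, where $dy$ is the area element of $T$. If the entropy is regular, then for every open subset $W$ of the collar,
\begin{equation}\label{calib}
S(E\cup W)-S(E)\ge\int_W h\,d\xi\,dy .
\end{equation}

\textbf{Proof:} Split $h=\alpha h_A+h_\mathrm{out}$. Let $\nu$ be the unit normal to the level sets of $\xi$ within the slice, pointing away from $E$. Then $h_A\,d\xi\,dy=\mathrm{div}\,\nu\,d\mathrm{Vol}$. Since $|\nu|=1$, the divergence theorem gives $\int_W h_A\,d\xi\,dy\le A(E\cup W)-A(E)$.

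For the matter term, let $g(s)=S_\mathrm{out}(E\cup(W\cap E_s))$. This function is Lipschitz by (R2). Apply (R1) to $X=E\cup(W\cap E_{s+u})$ and $Y=E_s$, with $u>0$:
\begin{equation}\label{greedy}
g(s+u)-g(s)\ge S_\mathrm{out}\big(E_s\cup(W\cap E_{s+u})\big)-S_\mathrm{out}(E_s).
\end{equation}
Let $W_s=\{y:(s,y)\in W\}$, and take a smooth function $0\le\varphi\le1$ on $T$. The first region on the right of Eq.~(\ref{greedy}) differs from $E\cup\{\xi<s+u\varphi\}$ by a volume of at most
\begin{equation}
u\,\|\varphi-1_{W_s}\|_{L^1}+\int_s^{s+u}\|1_{W_{s'}}-1_{W_s}\|_{L^1}\,ds' .
\end{equation}
The integral is $o(u)$ for almost every $s$, by the Lebesgue differentiation theorem for the $L^1(T)$-valued function $s\mapsto1_{W_s}$. So (R2) and (R3) give, for almost every $s$ and every $\varphi$,
\begin{equation}
g'(s)\ge\int_T h_\mathrm{out}\,\varphi\,dy-C\,\|\varphi-1_{W_s}\|_{L^1}.
\end{equation}
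Let $\varphi\to1_{W_s}$ in $L^1$ and integrate over $s$. Adding $\alpha$ times the area inequality gives Eq.~(\ref{calib}). Q.E.D.

Lemma A is a continuum form of Edmonds' greedy inequality for submodular functions \cite{Edmonds}. Similar calibrations are known for nonlocal perimeters \cite{Cabre,Pagliari}.

\textbf{Proof of Theorem 3:} Use Gaussian coordinates $(\tau,\xi,y)$ near $T$. Here $\tau$ is proper time normal to $\Sigma$, and $\xi$ is the inward distance from $T$ along $\Sigma$. On $T$ the null normals are $k=\partial_\tau-\partial_\xi$ and $l=\partial_\tau+\partial_\xi$. Choose $c>0$ with $\Theta_k<-2c$. Volumes will be measured with $d\xi\,dy$.

\emph{The late slice.} Obtain $\Sigma_2$ from $\Sigma$ by replacing a thin inner collar of $T$ with the future boundary of its domain of dependence. Near $T$ this is the ingoing null hypersurface $L$. On $L$, let $y$ label the generators. For a set $W_2=\{0\le\xi<f(y)\}\subset L$, the area of the cut $\xi=f(y)$ is the integral of the smooth area density of $L$ at that cut. No derivatives of $f$ enter, because $L$ is null. Together with (R2), this gives a constant $\Lambda$ such that
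\begin{equation}\label{late}
S(E\cup W_2)-S(E)\le\Lambda|W_2|
\end{equation}
for all sufficiently small $f$.

\emph{The early slice.} For $0<\beta<1$, obtain $\Sigma_1$ from $\Sigma$ by replacing the collar $0\le\xi\le2\xi_0$ with the graph $\tau=-\beta\min(\xi,2\xi_0-\xi)$. This is a slice when $\xi_0$ is small. It leaves $T$ in the direction
\begin{equation}
n=\partial_\xi-\beta\partial_\tau=\tfrac12(1-\beta)\,l-\tfrac12(1+\beta)\,k .
\end{equation}
As $\beta\to1$, $\Theta_n\to-\Theta_k$ uniformly on $T$. Fix $\beta$ so that
\begin{equation}\label{beta}
\Theta_n>c,\qquad 2(1-\beta)\Lambda\le c/2 .
\end{equation}
By (R3) there is a $\xi_1\in(0,\xi_0)$ such that $h\ge c$ for $0\le\xi\le\xi_1$. Lemma A then gives
\begin{equation}\label{early}
S(E\cup W_1)-S(E)\ge c|W_1|
\end{equation}
for every open $W_1$ in this collar of $\Sigma_1$.

\emph{Comparison.} Let $K$ be $\mathrm{Int}(T)$ with the collar $\xi<\xi_*$ removed, and let $P$ graze $K$. Put $W_i=(P\cap\Sigma_i)\setminus E$. Since $P$ avoids $J^+(K)$ and $D^-(K)$, for small $\xi_*$ we have
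\[
W_2\subset L\cap\{\xi\le\xi_*\},\qquad W_1\subset\{\xi\le2\xi_*/(1-\beta)\}.
\]
Since $P$ is a past set, $W_2$ has the form $\{\xi<f(y)\}$. Thus Eqs.~(\ref{late}) and (\ref{early}) both apply.

Now flow from $L$ to $\Sigma_1$, backwards along the vector field $\partial_\tau-\beta\partial_\xi$, which is timelike near $T$. This maps $W_2$ injectively into $W_1$. The flow conserves $\xi+\beta\tau$, which equals $(1+\beta)\xi+O(\xi^2)$ on $L$ and $(1-\beta^2)\xi$ on $\Sigma_1$. Its Jacobian at $T$ is therefore $1/(1-\beta)$. For small $\xi_*$, independently of $P$, it follows that $|W_2|\le2(1-\beta)|W_1|$. Subtracting Eq.~(\ref{late}) from Eq.~(\ref{early}), and using Eq.~(\ref{beta}) and property (ii),
\begin{equation}\label{depth}
\mathcal{L}(P,E;\Sigma_1,\Sigma_2)\ge\frac c2|W_1|\ge\frac c2\,\inf_{x\in\partial K}\big|(I^-(x)\cap\Sigma_1)\setminus E\big| .
\end{equation}
For each $x$ the last set contains a neighborhood of the point of $\Sigma_1$ directly below $x$. The chronological relation is open and $\partial K$ is compact, so the infimum is positive. It does not depend on $P$. Q.E.D.

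\textbf{Corollary 3.1 (Singularity Theorem):} Let $T$ be quantum trapped, let the entropy be regular, and let the closure of $\mathrm{Int}(T)$ satisfy one of (C1)--(C3). Then there is a $\Delta>0$, given by the right side of Eq.~(\ref{depth}), such that GSL($\epsilon_1$) and SSA($\epsilon_2$) imply future null incompleteness whenever $\epsilon_1+\epsilon_2<\Delta$.

This follows from Theorems 2 and 3, since each causal condition passes to the slightly smaller core.

\textbf{Comment 3.2:} The case (C1) with $\epsilon_1=\epsilon_2=0$ is Wall's theorem at finite $G\hbar$. The case (C2) has the causal hypotheses of Ref.~\cite{EN} with stable causality removed. Robust trapping does not require (R2) or (R3), so the trapping hypothesis here does not contain that of Refs.~\cite{Bousso,EN}. Its advantages are that it is the sign of one function on one surface, and that it gives a definite tolerance.

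\textbf{Comment 3.3:} All of these results have time-reversed versions, which use the time-reversed GSL and conclude past incompleteness.

\section{Applications}\label{app}

We now work in four dimensions and bound the area depth. If $S_\mathrm{out}$ increases by at most $\sigma$ from the early region to the late region in the comparisons below, then each bound $\mathcal{A}(K)\ge\mathcal{A}_0$ gives
\begin{equation}\label{matter}
\Delta(K)\ge\frac{\mathcal{A}_0}{4G\hbar}-\sigma .
\end{equation}
No regularity of $S_\mathrm{out}$ is needed for this. If the matter entropy is the flux of a conserved, future-directed timelike current, one may take $\sigma=0$. The reason is that every flow line which meets $P\cap\Sigma_2$ also meets $P\cap\Sigma_1$.

\subsection{Black Holes and Bounces}

In units where the Schwarzschild radius is 1, the interior metric is
\begin{equation}
ds^2=F(-dz^2+dt^2)+r^2d\Omega^2,\qquad F=\frac1r-1,\quad z=r+\ln(1-r).
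\end{equation}
The coordinate $z<0$ increases toward the future, and tends to $0$ as $r\to0$. The exterior lies toward large $t$, and $v=t+z$ is constant on ingoing light cones. We trust this metric down to a small radius $r_0$. Nothing is assumed about the symmetry of spacetime beyond it.

\textbf{Theorem 4:} For each $\delta\in(0,1/100]$ there are $\ell_0,\bar r>0$ with the following property. Suppose that $\Sigma$ contains the cylinder $\{r=r_0,\ |t|\le\ell_0\}$ with $r_0\le\bar r$. Suppose that the past domain of dependence of this cylinder is Schwarzschild out to $r=1-\delta$. Let $K$ be a core bounded by the sphere $t=0$, lying on the side $t<0$. Then
\begin{equation}
\mathcal{A}(K)\ge4\pi(1-3\delta).
\end{equation}

\textbf{Proof:} Put $\rho=1-\delta$ and $Z=-z(\rho)$. A length $\ell$ depending only on $\delta$ will be fixed at the end, and $\ell_0=\ell+2Z+2$. Let $P$ graze $K$. Points with $r\le\rho$ and $-Z-1\le t\le-Z$ lie in $D^-(K)$, and so are outside $P$.

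For $r_0<s\le\rho$ and $0\le v\le\ell$, define
\[
B(s,v)=\{r=s,\ t\ge-Z-1,\ t+z\le v\}.
\]
Let $b(s,v)$ be the area of the boundary of $P\cap B(s,v)$ in the interior of $B(s,v)$. Let $m_v(\omega)$ be the infimum of the radii in $[r_0,\rho]$ at which the ingoing radial ray with advanced time $v$ and direction $\omega$ lies in $P$. Set $m_v(\omega)=\rho$ if there are no such radii.

\emph{A late cut of small area.} On the window $-Z-1<t<\ell+1$, let $\psi(t,\omega)$ be the radius at which the line of constant $(t,\omega)$ leaves $P$, truncated to $[r_0,\delta]$. Then $P\cap\{r=s\}=\{\psi<s\}$ for $r_0<s<\delta$. Since $\partial P$ is achronal, $\psi$ is Lipschitz, and $|\nabla\psi|\le\sqrt{F(\psi)}$ almost everywhere in the metric of the cylinder $r=\psi$. The volume element of that cylinder is $r^2\sqrt F\,dt\,d\omega$. The coarea formula therefore gives
\begin{equation}
\int_{r_0}^{\delta}\frac{b(s,\ell)}{s^2F(s)}\,ds\le\int\frac{|\nabla\psi|}{\sqrt{F(\psi)}}\,dt\,d\omega\le4\pi(\ell+Z+2).
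\end{equation}
Since $s^2F(s)\le s$, the weight on the left has integral at least $\ln(\delta/r_0)$. Choose $\bar r\le\delta/4$ so small that $4\pi(\ell+Z+2)<\delta\ln(\delta/\bar r)$. There is then an $s'\in(r_0,\delta)$ with
\begin{equation}\label{small}
b(s',v)\le b(s',\ell)\le\delta .
\end{equation}

\emph{The slices.} For $s=\delta$ or $s=\rho$, let $T$ be the sphere of radius $s$ at advanced time $v$. Take
\[
\Sigma_1=\Sigma\big(B(s,v)\big),\qquad\Sigma_2=\Sigma\big(B(s',v)\cup T\big),
\]
and let $E$ be their common part outside $T$. Thus $\Sigma_1$ runs inward from $T$ at constant radius, while $\Sigma_2$ first follows the ingoing light cone down to $r=s'$. The parts of both slices beyond $t=-Z-1$ lie in $D^-(K)$.

Write $A_i$ for the area of the edge of $E\cup(P\cap\Sigma_i)$. Every line of constant $\omega$ on $B(s,v)$ starts outside $P$ and ends on $E$, so it crosses the edge. Hence
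\begin{equation}\label{A1}
A_1\ge\max\{4\pi s^2,\ b(s,v)\}.
\end{equation}
The edge on $\Sigma_2$ has a part on the light cone, a part on the corner sphere of radius $s'$, and a part inside $B(s',v)$. By Eq.~(\ref{small}),
\begin{equation}\label{A2}
A_2\le\int\min(m_v,s)^2\,d\omega+4\pi\delta^2+\delta .
\end{equation}
There are now three cases.

\emph{Case 1: for some $v\in[0,\ell]$, the set $\{m_v\ge\delta\}$ has solid angle at most $\delta$.} Take this $v$ and $s=\rho$. The integral in Eq.~(\ref{A2}) is at most $4\pi\delta^2+\delta$, so
\[
A_1-A_2\ge4\pi\rho^2-8\pi\delta^2-2\delta\ge4\pi(1-3\delta).
\]

\emph{Case 2: $P$ misses the cylinder $r=\rho$ throughout some unit interval of advanced time in $[0,\ell]$.} Take $v$ to be its midpoint, and $s=\rho$. By (ii), $P$ contains the past of a point $x$ with $r=r_0$ and $t=0$. At fixed $t$ the metric is $r^2(-d\zeta^2+d\Omega^2)$, where $\zeta=2\arcsin\sqrt r$. So $I^-(x)$ meets the sphere $\{r=\rho,\ t=0\}$ in a cap of angular radius $\zeta(\rho)-\zeta(r_0)>\pi/2$. Each line of constant $\omega$ through this cap enters $P$, leaves it, and then reaches $E$. It crosses the edge at least three times. Therefore $A_1\ge8\pi\rho^2$, and
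\[
A_1-A_2\ge4\pi\rho^2-4\pi\delta^2-\delta\ge4\pi(1-3\delta).
\]

\emph{Case 3: neither of the above holds.} Consider the part of the cylinder $r=\delta$ with advanced time in an interval $[v_0,v_0+2Z+3]\subset[0,\ell]$. We claim that both $P$ and its complement occupy a volume there of at least some $c_1(\delta)>0$.

For the complement, this follows from the failure of Case 1: at every $v$, a solid angle greater than $\delta$ lies outside $P$. For $P$, the failure of Case 2 provides a point of $P$ with $r=\rho$ and $v\in[v_0+1,v_0+2]$. By (iii) this point is in the past of some $x'\in P$ with $r=r_0$. The advanced time of $x'$ lies in $[v_0+1,v_0+2+2Z]$. The past of $x'$ contains the past of the point with the same $(t,\omega)$ at $r=\delta/2$. The latter meets $r=\delta$ in an open set whose volume depends only on $\delta$, and whose advanced times differ from that of $x'$ by less than 1. This proves the claim.

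By the relative isoperimetric inequality, each such interval contains boundary of $P$ with area at least some $c_2(\delta)>0$. Fix $\ell$ so that
\[
c_2\left\lfloor\frac{\ell}{2Z+3}\right\rfloor\ge8\pi .
\]
With $s=\delta$ and $v=\ell$, Eqs.~(\ref{A1}) and (\ref{A2}) give $A_1-A_2\ge8\pi-8\pi\delta^2-\delta>4\pi$. Q.E.D.

\textbf{Corollary 4.1:} Under the hypotheses of Theorem 4 and one of (C1)--(C3), a future null complete spacetime can satisfy GSL($\epsilon_1$) and SSA($\epsilon_2$) only if
\begin{equation}\label{cost}
\epsilon_1+\epsilon_2\ge(1-3\delta)S_\mathrm{BH}-\sigma ,
\end{equation}
where $S_\mathrm{BH}$ is the Bekenstein--Hawking entropy of the black hole.

One might have hoped to lower this cost by letting light escape the singularity in just one direction, so that only a small patch of a horizon shrinks. Theorem 4 shows that this does not help. The Appendix shows that the coefficient of $S_\mathrm{BH}$ cannot exceed 1.

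\subsection{Big Bangs in Infinite Universes}

To keep the same time orientation, consider a contracting flat universe,
\begin{equation}
ds^2=a(\eta)^2(-d\eta^2+d\chi^2+\chi^2d\Omega^2),\qquad\eta_-<\eta\le\eta_0,
\end{equation}
with $da/d\eta<0$ and $\Sigma=\{\eta=\eta_0\}$. Let $K$ be the ball $\chi\le\chi_K$.

\textbf{Theorem 5:} Fix $\eta_-<\eta_T<\eta_*<\eta_0$. For all sufficiently large $\chi_K$,
\begin{equation}
\mathcal{A}(K)\ge\pi(\eta_0-\eta_*)^2\big[a(\eta_T)^2-a(\eta_*)^2\big].
\end{equation}
In particular, if $a$ is unbounded then $\mathcal{A}(K)\to\infty$ as $\chi_K\to\infty$.

\textbf{Proof:} Let $T$ be the sphere with $\eta=\eta_T$ and $\chi=\chi_K+\eta_*-\eta_T$. Its area radius is $R\ge a(\eta_T)\chi_K$. Let $B$ be the part of the hypersurface $a\chi=R$ which runs inward from $T$ to $\chi=\chi_K-(\eta_0-\eta_T)-2$. Along $B$ we have $d\eta/d\chi=a/(\chi|a'|)$, which tends to zero as $\chi_K\to\infty$. So for large $\chi_K$, $B$ is spacelike and its inner end lies in $D^-(K)$.

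Take $\Sigma_1=\Sigma(B)$ and $\Sigma_2=\Sigma(T)$, and let $E$ be their common part outside $T$. Let $P$ graze $K$. Every radial line on $B$ crosses the edge of $E\cup(P\cap\Sigma_1)$, so $A_1\ge4\pi R^2$.

Inside $T$, the slice $\Sigma_2$ follows the ingoing light cone until it reaches $K$. Hence $A_2=\int m^2\,d\omega$, where $m(\omega)\le R$ is the area radius at which the generator $\omega$ leaves $P$. (Set $m=R$ if it starts outside $P$.) At time $\eta_*$ this cone is at $\chi=\chi_K$. Put $d=\eta_0-\eta_*$. By (ii), $P$ contains the points of this sphere within comoving distance $d$ of one of its points. They form a cap of solid angle $\pi d^2/\chi_K^2$, on which $m\le a(\eta_*)\chi_K$. Therefore
\[
A_1-A_2\ge\frac{\pi d^2}{\chi_K^2}\big[R^2-a(\eta_*)^2\chi_K^2\big],
\]
which gives the stated bound. Q.E.D.

\textbf{Corollary 5.1:} Consider a universe which is a flat FRW cosmology after some time and expands forever, with $\dot a>0$ and $a\to\infty$. Let its matter entropy in that era be carried by a conserved current. Suppose that large balls satisfy the time-reverse of one of (C1)--(C3). If the time-reversed GSL and SSA hold up to \emph{any} finite errors, then the spacetime is past null incomplete.

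\section{What is Assumed about Quantum Gravity?}\label{QG}

The GSL and strong subadditivity remain hypotheses here, although they are now allowed to be inexact. The region beyond the semiclassical slices must still be a Lorentzian manifold, since otherwise geodesic completeness has no meaning. No field equation or entropy formula is used in that region.

The errors $\epsilon_i$ are additive constants. Corollary 5.1 uses arbitrarily large surfaces, and so it does not exclude a violation which grows in proportion to the horizon area. Theorem 5 still gives a lower bound on the violation in that case.

Theorem 3 requires a regulated matter entropy. We have not shown that the renormalized entropy of a continuum field theory satisfies (R2). Theorems 2, 4 and 5 do not use this property.

Theorem 4 is asymptotic. Its proof requires $r_0$ to be exponentially small in $\ell/\delta$, so it describes the limit of a black hole which is very large compared to the cutoff. For a given finite black hole, a positive tolerance is supplied by Theorem 3. The effect of matter entropy on Eq.~(\ref{cost}) is contained in $\sigma$, which must be estimated for the state in question.

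\section{Conclusion}

The quantum singularity theorem is stable under violations of the second law. For regular entropies, a surface of negative quantum expansion forces null incompleteness at finite $G\hbar$ unless the entropy laws fail by a definite amount. This holds under causal assumptions which allow for evaporation and topology change.

In the standard examples the required failure is macroscopic. When matter entropy does not offset the area term, removing the Schwarzschild singularity costs asymptotically the whole entropy of the black hole. Removing the Big Bang from a flat universe which expands forever costs more than any finite amount.

\section*{Appendix}

This appendix shows that the constant in Theorem 4 is optimal.

\textbf{Theorem 6:} For any $\delta$, $\ell_0$ and small $r_0$, there is a smooth, globally hyperbolic, future null complete spacetime which meets the hypotheses of Theorem 4 and (C1), and in which no horizon appearing in Eq.~(\ref{GSL}) loses more than $4\pi$ of area.

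\textbf{Proof:} Start with the Vaidya spacetime in which a smooth null shell, of duration much less than $r_0$, collapses to a black hole of radius 1. It obeys the null energy condition, and $r\le1$ inside the black hole. Choose a spherically symmetric spacelike hypersurface $Q$ inside the black hole, which starts at the regular center and coincides with $r=r_0/2$ for large $t$.

In Gaussian coordinates based on $Q$, the metric is $-d\tau^2+g_\tau$ on some interval $0\le\tau\le\tau_1$. The interval can be chosen uniformly because $Q$ is homogeneous outside a compact set. Replace the future of $Q$ by $[0,\infty)\times Q$ with the metric $-d\tau^2+g_{\phi(\tau)}$. Here $\phi$ is smooth, takes values in $[0,\tau_1]$, equals $\tau$ near $0$, and is eventually constant. At late times the interior is then a static product of time with a capped half-cylinder. We still have $r\le1$ throughout the interior.

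The metrics $g_{\phi(\tau)}$ are complete and uniformly equivalent, so every past-inextendible causal curve in the new region crosses $Q$. A Cauchy surface of the Vaidya spacetime lying to the past of $Q$ is therefore still a Cauchy surface. It can be chosen to contain the cylinder of Theorem 4, at sufficiently large $t$. Null geodesics which never enter the black hole are unchanged and future complete. The others cross $Q$ and reach the static region, where they are also complete.

Let $\gamma$ be a complete achronal null geodesic. If it never enters the black hole, the generators of $\partial I^-(\gamma)$ lie outside or on the event horizon. They are future complete and obey the null energy condition. The area theorem for horizons with these two properties, which needs no smoothness \cite{CDGH}, shows that no area is lost.

If $\gamma$ enters the black hole, then in the static region it projects to a length-minimizing ray. Such a ray eventually runs along the cylinder at constant angles. A fixed angular separation adds a distance tending to zero as the separation along the cylinder grows. So all rotated copies of $\gamma$ have the same past, and $\partial I^-(\gamma)$ is a spherical outgoing light cone inside the black hole. Every cut of it has area at most $4\pi$, so at most $4\pi$ can be lost. Q.E.D.

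With $S=A/4G\hbar$, this spacetime satisfies GSL($S_\mathrm{BH}$) and SSA(0) and is future null complete. The threshold in Eq.~(\ref{cost}) therefore cannot be raised above $S_\mathrm{BH}$.

\end{document}
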